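\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumerate}
\usepackage[breaklinks]{hyperref}

\DeclareMathOperator{\per}{per}
\newcommand{\Ocomp}{\mathcal{O}}
\newcommand{\algofont}[1]{\textnormal{\textsf{#1}}}
\newcommand{\algmain}{\algofont{Solve}}
\newcommand{\algext}{\algofont{Extend}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{One-variable word equations in linear time, without recompression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Je\.z proved that all solutions of a word equation with one variable can be found
in $\Ocomp(n)$ time in the RAM model.
We give a short proof of this theorem under the same assumptions.
Candidate solutions are grouped by their least period,
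and each group is settled by at most four comparisons of implicitly given strings.
The cost of a comparison decreases geometrically from group to group, so the total is linear.
The only tools are the periodicity lemma and a standard data structure
for longest common prefix queries.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Word equations}
A word equation asks for a substitution of words for variables
under which two strings of letters and variables become equal.
Makanin~\cite{makanin} showed that the existence of such a substitution is decidable,
and Plandowski~\cite{plandowski} that it can be decided in polynomial space.
The general problem is \textsf{NP}-hard, but equations with a single variable can be solved quickly.

\subsubsection{One variable}
Let $n$ be the length of the equation and $\#_X$ the number of occurrences of its variable.
Eyono Obono, Goralcik and Maksimenko~\cite{obono} gave an $\Ocomp(n\log n)$ algorithm,
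and D\k{a}browski and Plandowski~\cite{dabrowski} lowered the bound to $\Ocomp(n+\#_X\log n)$.
Laine and Plandowski~\cite{laine} obtained $\Ocomp(n\log\#_X)$
in a model in which letters can only be compared.
In each of these bounds the logarithm reflects the number of candidates,
or families of candidates, that are tested.
Nowotka and Saarela~\cite{nowotka} later proved that a finite solution set has at most three elements.
This bounds the number of successful tests rather than the number of tests, and we do not use it.

\subsection{Recompression}
Linear time was achieved by Je\.z~\cite{jez};
we know of no other proof of this bound.
His algorithm works in phases, each of which compresses pairs and runs of letters in the equation.
Implemented directly, it takes $\Ocomp(n+\#_X\log n)$ time.
To remove the logarithm, he splits the equation into a system,
stores equal short words only once and eventually deletes some of them,
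proves that certain doubly periodic solutions are found within a constant number of phases,
and divides letter comparisons into five types, whose costs are bounded separately.

\subsection{Outline of the algorithm}
We return to testing candidates against the input equation,
and show that all but the first few tests are cheap.
The proof has three steps.
\begin{itemize}
\item The candidates form a chain in which each word is a border of the next.
Their least periods take values $p_1<p_2<\cdots$, which grow at least as fast
as the Fibonacci numbers (Section~\ref{sec:prelim}).
\item All candidates with least period $p_k$ are settled together
by at most four comparisons (Section~\ref{sec:main}).
\item Each of these comparisons takes $\Ocomp(n/p_{k-2})$ time (Section~\ref{sec:testing}).
Indeed, only $\Ocomp(n/p_{k-2})$ words between variables have length at least $p_{k-2}$.
A stretch of shorter words can match another such stretch in just two ways:
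either the stretches are identical, or each of them repeats one word.
In both cases it is crossed in constant time.
\end{itemize}

Several ingredients come from earlier work.
The division of candidates into families $(uv)^+u$, with one, all or none of the members being solutions,
is from~\cite{obono,dabrowski}.
We reprove this fact using the positions at which a period breaks,
a device familiar from approximate pattern matching, see e.g.~\cite{circular}.
The structure of the borders of a word is classical, see~\cite{guibas},
and so is skipping over matching text with longest common prefix queries~\cite{landau}.
The distinction between short and long words and our two kinds of jump
are taken from Je\.z's aligned and periodical tests,
and Lemma~\ref{lem:overlap} is a variant of his analysis of misaligned words~\cite{jez}.

What is new is that the meaning of `short' depends on the candidate.
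Je\.z fixes a constant threshold and compresses the equation until its words fall below it.
We leave the words as they are and raise the threshold to $p_{k-2}$.
This value is small enough that no exceptional candidates remain,
and large enough that the costs sum to $\Ocomp(n)$.
No amortisation between different candidates is needed.

\subsubsection*{A note on the computational model}
Our assumptions are those of~\cite{jez}.
Letters are integers bounded by a polynomial in $n$,
and memory access and arithmetic on $\Ocomp(\log n)$-bit numbers take constant time.
The algorithm is deterministic and all bounds are worst-case.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Periods and lcp queries}
Positions in words are numbered from $0$.
A number $p$ with $1\le p\le |w|$ is a \emph{period} of $w$
if $w[t]=w[t-p]$ for all $p\le t<|w|$; the least period is denoted by $\per(w)$.
A \emph{border} of $w$ is a word shorter than $w$ that is both its prefix and its suffix.
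Thus $p$ is a period of $w$ if and only if $w$ has a border of length $|w|-p$.
It follows that two different occurrences of $w$ in a word start at least $\per(w)$ positions apart.
Also, $\per(u)\le\per(w)$ for every non-empty factor $u$ of $w$.

We use two published results.
\begin{description}
\item[periodicity lemma~\cite{finewilf}]
If $p$ and $q$ are periods of $w$ and $p+q\le|w|$, then $\gcd(p,q)$ is a period of $w$.
\item[lcp queries~\cite{suffixarrays,kasai,bender}]
A word $T$ whose letters are integers bounded by a polynomial in $|T|$
can be preprocessed in $\Ocomp(|T|)$ time so that, given the endpoints of two factors of $T$,
the length of their longest common prefix is returned in $\Ocomp(1)$ time.
\end{description}

\subsection{One-variable equations}
\label{sec:onevar}
An \emph{equation} is a pair $\mathcal A=\mathcal B$ of words over $\Gamma\cup\{X\}$,
where $\Gamma$ is the alphabet and $X$ the variable. Its length is $n=|\mathcal A|+|\mathcal B|$.
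We write $\mathcal A(x)$ for the result of replacing each $X$ in $\mathcal A$ by $x$.
A word $x\in\Gamma^*$ is a \emph{solution} if $\mathcal A(x)=\mathcal B(x)$.

If the two sides are identical then every word is a solution, so assume that they are not.
The empty word is tested directly, and from now on solutions are non-empty.
Cancel the longest common prefix of the sides and then their longest common suffix.
If now one side is empty, or both begin with a letter, or both end with a letter, there is no solution.
Otherwise one side begins with $X$, and the longest prefix $A\in\Gamma^*$ of the other is non-empty.
Likewise one side ends with $X$, and the longest suffix $Z\in\Gamma^*$ of the other is non-empty.

A \emph{candidate} is a non-empty word that is a prefix of $AAA\cdots$ and a suffix of $\cdots ZZZ$.

\begin{lemma}
\label{lem:candidates}
Every solution is a candidate.
The non-empty borders of a candidate are exactly the shorter candidates.
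\end{lemma}
\begin{proof}
Let $x$ be a solution.
The word $\mathcal A(x)=\mathcal B(x)$ begins with $x$, and it either begins with $Ax$ or equals $A$.
In both cases $x$ is a prefix of $Ax$, hence of $A^jx$ for every $j$, hence of $AAA\cdots$.
The argument for $Z$ is symmetric.
The second claim is immediate from the definition.
\end{proof}

Having fixed $A$ and $Z$, we prepend $X$ to both sides and append a fresh letter $\$$ to both.
This does not change the solutions.
From now on each of $\mathcal A$ and $\mathcal B$ has the form
\begin{equation}
\label{eq:side}
XC_1XC_2\cdots XC_m ,
\end{equation}
where the words $C_i$ do not contain $X$, may be empty, and have total length at most $n$.
The letter $\$$ occurs in each side exactly once, at its end.

\subsection{Representation of solutions}
A candidate is determined by its length, and this is how we represent it.
Let $x_1,x_2,\ldots$ be the finite or infinite list of all candidates in order of length,
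and let $x_0=\epsilon$.
By Lemma~\ref{lem:candidates} the longest border of $x_i$ is $x_{i-1}$, so
\begin{equation}
\label{eq:periods}
\per(x_i)=|x_i|-|x_{i-1}|
\qquad\text{and}\qquad
\per(x_1)\le\per(x_2)\le\cdots\le|A|\le n .
\end{equation}
Let $p_1<\cdots<p_K$ be the distinct values of $\per(x_i)$.
The \emph{group} $G_k$ consists of the candidates with least period $p_k$.
Its members are consecutive on the list, so only the last group can be infinite.
We assign to $G_k$ the \emph{threshold}
\[
\tau_k=p_{k-2}\quad\text{for }k\ge3,\qquad \tau_1=\tau_2=1 .
\]

\begin{lemma}
\label{lem:growth}
For every $k\le K$:
\begin{enumerate}[\upshape(a)]
\item the shortest member of $G_k$ has length less than $3p_k$;
\item every candidate $y$ with $\per(y)<\tau_k$ satisfies $|y|<p_k-\tau_k$;
\item $p_k\ge F_k$, where $F_1=F_2=1,F_3=2,\ldots$ are the Fibonacci numbers.
\end{enumerate}
In particular, $K=\Ocomp(\log n)$ and $\sum_k 1/\tau_k=\Ocomp(1)$.
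\end{lemma}
\begin{proof}
Let $x_i$ be the shortest member of $G_k$.
If $k=1$ then $|x_i|=p_1$ and all claims are trivial.
So let $k\ge2$; then $\per(x_{i-1})=p_{k-1}$.
Suppose that $|x_{i-1}|\ge p_{k-1}+p_k$.
As a prefix of $x_i$, the word $x_{i-1}$ also has period $p_k$,
so it has period $g=\gcd(p_{k-1},p_k)<p_k$.
Then the first $p_k$ letters of $x_i$ form a power of a word of length $g$,
and $g$ is a period of $x_i$, a contradiction.
Hence, by~\eqref{eq:periods},
\[
|x_{i-2}|=|x_{i-1}|-p_{k-1}<p_k ,
\]
and so $|x_i|=|x_{i-2}|+p_{k-1}+p_k<3p_k$, which is (a).

Claims (b) and (c) are trivial for $k=2$, so let $k\ge3$.
All members of $G_1,\ldots,G_{k-2}$ are among $x_1,\ldots,x_{i-2}$.
If $\per(y)<p_{k-2}$, then $y$ precedes the members of $G_{k-2}$ on the list,
and \eqref{eq:periods} gives $|y|+p_{k-2}\le|x_{i-2}|<p_k$, which is (b).
Similarly, $p_1+\cdots+p_{k-2}\le|x_{i-2}|<p_k$.
Since $1+F_1+\cdots+F_{k-2}=F_k$, claim (c) follows by induction.
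\end{proof}

\subsubsection*{Preprocessing}
Let $P$ be the prefix of $AAA\cdots$ and $Q$ the suffix of $\cdots ZZZ$, both of length $4n$.
We prepare $T=\mathcal A\mathcal BPQ$ for lcp queries, treating $X$ as a letter.
One query per length finds all candidates of length at most $4n$.
Their least periods are given by~\eqref{eq:periods}, and we store them in a table indexed by length.
By Lemma~\ref{lem:growth}(a) this table contains the shortest member of every group,
so we know all $p_k$ and $\tau_k$.
Finally, for each $C_i$ in~\eqref{eq:side} we store its endpoints in $T$
and the number $|C_1\cdots C_{i-1}|$.
All this takes $\Ocomp(n)$ time.

\section{Main algorithm}
\label{sec:main}

Let $x$ be a candidate of length at most $4n$.
The words $\mathcal A(x)$ and $\mathcal B(x)$ are never written out.
Following~\eqref{eq:side}, we view each of them as a sequence of \emph{blocks} $xC_i$.
A \emph{cursor} specifies a position in one of these words by a block and an \emph{offset} within it.
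The position itself can be computed from the cursor in constant time.
Since every block has length at least $|x|$,
a cursor can also be moved by $\Ocomp(|x|)$ positions in constant time.

The algorithm uses a single subprocedure, \algext.
It takes two cursors, possibly in the same word,
and moves both past the longest common prefix of the two suffixes that start at them.
In particular, one call tests whether $x$ is a solution, and if it is not, finds the first mismatch.
The following lemma is proved in Section~\ref{sec:testing}.

\begin{lemma}
\label{lem:extend}
After $\Ocomp(n)$ preprocessing, done once for the equation,
\algext{} runs in $\Ocomp(n/\tau_k)$ time for every $x\in G_k$ of length at most $4n$.
\end{lemma}

A group may be large, so we cannot afford to test its members one by one.
The next lemma shows that this is not necessary.

\begin{lemma}
\label{lem:family}
Let $x$ be the shortest member of $G_k$ and $r$ its prefix of length $p_k$.
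\begin{enumerate}[\upshape(a)]
\item $G_k\subseteq r^*x$, and every solution in $r^*x$ belongs to $G_k$.
\item If two words of $r^*x$ are solutions, then all of them are.
\item If $x$ is not a solution then, given the first mismatch,
two calls of \algext{} for $x$ and $\Ocomp(1)$ further time
yield a number $\lambda<2n$ such that every solution in $r^*x$ has length $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $p=p_k$.
If $x_i,x_{i+1}\in G_k$, then $x_{i+1}$ begins with $r$, ends with $x_i$ and has length $p+|x_i|$,
so $x_{i+1}=rx_i$.
Conversely, every $y\in r^*x$ has period $p$ and contains $x$, so $\per(y)=p$.
Together with Lemma~\ref{lem:candidates} this gives (a).
Note also that every such $y$ begins with $r$ and ends with the suffix $s$ of $x$ of length $p$.

A \emph{break} of a word $w$ is a position $t\ge p$ with $w[t]\ne w[t-p]$.
Let $y\in r^*x$ and consider $\mathcal A(y)=yC_1\cdots yC_m$.
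Its $i$-th \emph{zone} consists of $C_i$ and, if $i<m$, the next $p$ letters.
The zones are disjoint, as $|y|\ge p$, and they contain all breaks, as $y$ has period $p$.
The $i$-th zone starts at position $i|y|+|C_1\cdots C_{i-1}|$.
Together with the $p$ letters before it, it spells $sC_ir$ (or $sC_m$, if $i=m$),
and this word does not depend on $y$.
Hence there is a list of triples $(i_h,c_h,a_h)$, independent of $y$,
such that the $h$-th break of $\mathcal A(y)$ lies in zone $i_h$,
is at position $i_h|y|+c_h$ and holds the letter $a_h$.
Here $0\le c_h<n+p\le2n$.
Let $(j_h,d_h,b_h)$ be the analogous list for $\mathcal B$.

Both $\mathcal A(y)$ and $\mathcal B(y)$ begin with $r$,
and both end with a break, namely the position of $\$$.
Such a word is determined by its breaks and the letters at them,
because every other letter after $r$ repeats the one $p$ positions earlier.
So $y$ is a solution if and only if the two lists have the same length and, for every $h$,
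\begin{equation}
\label{eq:breaks}
a_h=b_h\qquad\text{and}\qquad i_h|y|+c_h=j_h|y|+d_h .
\end{equation}
A linear equation in $|y|$ with two roots is an identity, which proves (b).

For (c), let $t$ be the first position at which $\mathcal A(x)$ and $\mathcal B(x)$ differ.
It exists because of the letter $\$$, and $t\ge|x|\ge p$.
The two words have the same number of breaks before $t$, say $h-1$.
In each of them the $h$-th break is therefore the first break at or after $t$.
It exists, since the last position is a break,
and it is found by running \algext{} from positions $t$ and $t-p$ of this word.
The resulting cursors give the zones and positions of the two breaks,
and so the numbers $i_h,c_h,j_h,d_h$.

The two words agree at $t-p$ and differ at $t$, so $t$ is a break of at least one of them.
Hence their $h$-th breaks differ in position or in letter, that is, \eqref{eq:breaks} fails for $y=x$.
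If $i_h=j_h$ then it fails for every $y$, and we take $\lambda=0$.
Otherwise it can hold only when $|y|$ equals $\lambda=(d_h-c_h)/(i_h-j_h)<2n$.
\end{proof}

\begin{algorithm}[H]
\caption{\algmain{} Finds the non-empty solutions of a preprocessed equation}
\begin{algorithmic}[1]
\For{$k=1,\ldots,K$}
  \State $x\gets$ the shortest member of $G_k$, \ $r\gets$ its prefix of length $p_k$
  \If{$x$ is a solution}
    \If{$rx\in G_k$ and $rx$ is a solution}
      \State report $r^*x$
    \Else
      \State report $x$
    \EndIf
  \Else
    \State compute $\lambda$ as in Lemma~\ref{lem:family}(c)
    \If{some $y\in G_k$ has length $\lambda$ and $y$ is a solution}
      \State report $y$
    \EndIf
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:main}
All solutions of a one-variable word equation of length $n$ can be found in $\Ocomp(n)$ time.
Unless the two sides are identical, the output consists of $\Ocomp(\log n)$ single solutions
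and at most one infinite family $r^*x$, with all words given by their lengths as prefixes of $AAA\cdots$.
\end{theorem}
\begin{proof}
The empty word and the degenerate equations were dealt with in Section~\ref{sec:onevar}.
Every other solution belongs to some group, by Lemma~\ref{lem:candidates},
and the $k$-th iteration of \algmain{} reports exactly the solutions in $G_k$, by Lemma~\ref{lem:family}.
There are $\Ocomp(\log n)$ groups and at most one of them is infinite, so the output has the stated form.

We have $|rx|<4p_k\le4n$ by Lemma~\ref{lem:growth}(a), and $\lambda<2n$.
Thus each test of membership in $G_k$ is a table lookup,
and Lemma~\ref{lem:extend} applies to every call of \algext.
The $k$-th iteration makes at most four calls, all for members of $G_k$.
By Lemma~\ref{lem:growth} the total time is
\[
\Ocomp(n)+\sum_{k=1}^K\Ocomp(n/\tau_k)=\Ocomp(n).\qedhere
\]
\end{proof}

\section{Testing}
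\label{sec:testing}

It remains to prove Lemma~\ref{lem:extend}.
Fix $x\in G_k$ of length $\ell\le4n$, and write $p=p_k$ and $\tau=\tau_k$, so that $\tau\le p\le\ell$.
A block $xC$ is \emph{short} if $|C|<\tau$ and it is not the last block of its side;
otherwise it is \emph{long}.
A short block has length less than $2\ell$ and is followed by $x$.

\subsection{Short blocks}
When two copies of $x$ overlap, their common part is a candidate.
By Lemma~\ref{lem:growth}(b), the lengths of large overlaps are at least $\tau$ apart,
so a short block cannot turn one of them into another.
This leaves very little freedom in matching short blocks.

\begin{lemma}
\label{lem:overlap}
Let $C,C',D,D'$ be words of length less than $\tau$.
Suppose that $xCx$ and $xDx$ occur in some word in such a way that
their prefixes $xC$ and $xD$ share a position.
\begin{enumerate}[\upshape(a)]
\item Then $|C|=|D|$.
\item If moreover these occurrences start at different positions
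and extend to $xCxC'x$ and $xDxD'x$, then $C'=C$ and $D'=D$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry we may assume that $xCx$ starts at position $0$ and $xDx$ at position $t$,
where $0\le t<\ell+|C|$.
So $x$ occurs at $0$ and $\ell+|C|$, as well as at $t$ and $t+\ell+|D|$.
Recall that different occurrences of $x$ start at least $p$ apart.

(a) If $t=0$, then the occurrences at $\ell+|C|$ and $\ell+|D|$ are less than $\tau\le p$ apart,
so they coincide.
Let $t>0$. The occurrence at $t$ lies strictly between those at $0$ and $\ell+|C|$, so
\begin{equation}
\label{eq:shift}
|C|<p\le t\le\ell+|C|-p<\ell .
\end{equation}
The first copies of $x$ in $xCx$ and $xDx$ are shifted by $t>0$,
and the second copies by $t'=t-|C|+|D|>0$.
By~\eqref{eq:shift},
\[
\ell-t\ge p-|C|>p-\tau\qquad\text{and}\qquad \ell-t'\ge p-|D|>p-\tau .
\]
So $x$ has non-empty borders of lengths $\ell-t$ and $\ell-t'$, and both are candidates.
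If $|C|\ne|D|$, then the shorter of them is a border of the longer,
which therefore has period $|t-t'|<\tau$.
As its length exceeds $p-\tau$, this contradicts Lemma~\ref{lem:growth}(b).

(b) Now $t>0$. Let $q=|xC|=|xD|$; by~\eqref{eq:shift} we have $q-\ell<t<\ell$.
The factor $xD$ contains position $q$, at which $xC'$ starts, so $|xC'|=q$ by (a).
Then $xC'$ contains position $t+q$, at which $xD'$ starts, so $|xD'|=q$ as well.
Thus $C'$ lies $q$ positions after $C$, and $D'$ lies $q$ positions after $D$.
The word $C$ occupies the positions $[\ell,q)$, inside the copy of $x$ at $t$.
Hence $C'$ occupies the same place inside the copy at $t+q$, and $C'=C$.
The word $D$ occupies $[t+\ell,t+q)$, inside the copy of $x$ at $q$.
Hence $D'$ occupies the same place inside the copy at $2q$, and $D'=D$.
\end{proof}

\subsection{Comparing with jumps}
The \emph{window} of a cursor consists of the $7\ell$ letters that start at it,
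or of all remaining letters if there are fewer.
\algext{} compares the two windows and advances.
If it has seen only short blocks, it also jumps to the end of the pattern
that Lemma~\ref{lem:overlap} forces on them.

\begin{algorithm}[H]
\caption{\algext{} Moves two cursors past their longest common prefix}
\begin{algorithmic}[1]
\Loop
  \State $e\gets$ the length of the longest common prefix of the two windows \label{line:windows}
  \If{$e<7\ell$}
    \State move both cursors by $e$ and \Return
  \EndIf
  \State move both cursors by $2\ell$
  \If{the windows compared in line~\ref{line:windows} meet only short blocks}
    \State let $\alpha_0,\beta_0$ be the blocks holding the cursors,
           and $\alpha_1,\alpha_2,\ldots$ and $\beta_1,\beta_2,\ldots$ the next ones
    \If{the cursors have equal offsets} \Comment{aligned jump}
      \State $h\gets$ the least index such that $\alpha_h\ne\beta_h$ or one of them is a last block
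      \State move the cursors to the beginnings of $\alpha_h$ and $\beta_h$
    \Else \Comment{periodic jump}
      \State $h\gets$ the greatest index such that
             $\alpha_0=\cdots=\alpha_h$ and $\beta_0=\cdots=\beta_h$
      \State move the cursors to $\alpha_h$ and $\beta_h$, keeping their offsets
    \EndIf
  \EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
We show that \algext{} is correct, that an iteration takes constant time,
and that there are $\Ocomp(n/\tau)$ iterations.

\emph{Correctness.}
It is enough to check that in a jump both cursors move forward over the same word.
Before the jump the cursors are $2\ell$ letters into two equal windows that meet only short blocks.
Short blocks have length less than $2\ell$,
so both $\alpha_0x$ and $\beta_0x$ lie within this common word, and $\alpha_0$, $\beta_0$ share a position in it.
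By Lemma~\ref{lem:overlap}(a), $\alpha_0$ and $\beta_0$ have the same length $q$.
If the offsets are equal, then $\alpha_0=\beta_0$.
So $h\ge1$, and the aligned jump passes over equal words.
In a periodic jump each cursor moves by $hq$ positions within $\alpha_0^{h+1}$ or $\beta_0^{h+1}$,
so it passes over the $h$-th power of the $q$ letters that start at it.
These $q$ letters lie in the window, so they are the same for both cursors.

\emph{Cost of an iteration.}
A window meets $\Ocomp(1)$ blocks, and each block is a concatenation of two factors of $T$.
So $e$ is computed with $\Ocomp(1)$ lcp queries.
For an aligned jump, we ask one lcp query about the suffixes of the sides of the equation,
with $X$ left unsubstituted, that begin at the occurrences of $X$ giving rise to $\alpha_0$ and $\beta_0$.
Their longest common prefix contains exactly $h+1$ occurrences of $X$,
so $h$ is obtained from a table of the numbers of $X$s in the prefixes of $T$.
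For a periodic jump, we store with each $C_i$ in~\eqref{eq:side}
the greatest $j$ such that $C_i=\cdots=C_{i+j}$; then $h$ is the minimum of two stored values.
Neither table depends on $x$, and each is filled by one scan in $\Ocomp(n)$ time.

\emph{Number of iterations.}
We claim that two consecutive iterations cannot both jump.
Suppose that they do, and let $\alpha_h$, $\beta_h$ be the blocks in which the first jump lands.
The windows of the second iteration start in these blocks, are equal and meet only short blocks.
\begin{itemize}
\item If the first jump is aligned, the windows begin with $\alpha_hx$ and $\beta_hx$.
By Lemma~\ref{lem:overlap}(a) we get $\alpha_h=\beta_h$.
These blocks are short, hence not last, which contradicts the choice of $h$.
\item If the first jump is periodic, consider the text
from the beginning of the first window to the end of the second one. It is the same for both cursors.
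It contains $\alpha_h\alpha_{h+1}x$ and $\beta_h\beta_{h+1}x$, and all four blocks are short.
The blocks $\alpha_h$ and $\beta_h$ share a position in it,
but start at different positions, as the offsets differ.
By Lemma~\ref{lem:overlap}(b) we get $\alpha_{h+1}=\alpha_h$ and $\beta_{h+1}=\beta_h$,
which again contradicts the choice of $h$.
\end{itemize}
So it suffices to count the iterations that neither jump nor return.
In each of them a window meets a long block.
Successive windows of a cursor have length at most $7\ell$ and start at least $2\ell$ apart,
so a block $xC$ is met by $\Ocomp(1+|C|/\ell)$ windows.
The words $C_i$ of both sides have total length at most $2n$,
so there are at most $2+2n/\tau$ long blocks.
Since $\tau\le\ell$ and $\tau\le n$, the number of iterations is
$\Ocomp(1+n/\tau+n/\ell)=\Ocomp(n/\tau)$.
\end{proof}

\subsection*{Open problems}
The lcp structure is the only part of the algorithm that needs letters to be integers.
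It is built on range minimum queries, and Je\.z's question whether these can be avoided~\cite{jez}
is not answered here.
More generally, is linear time possible when letters can only be tested for equality?

\end{document}
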